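\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheoremstyle{par}{\medskipamount}{\medskipamount}{\slshape}{}{\bfseries}{.}{ }{(\thmnumber{#2}) \thmname{#1}}
\theoremstyle{par}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\head}[1]{\par\bigskip\centerline{\bf #1}\nopagebreak\bigskip\noindent\ignorespaces}
\newcommand{\sect}[1]{\stepcounter{section}\head{\S\thesection. #1}}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Gm}{\mathbf G_{\rm m}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf The Extreme Cosets of Weight 4 of Certain BCH Codes\\[6pt]
and the Monodromy of a Family of Curves}
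\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Introduction}
When a counting problem for a code is expressed by a family of curves over a
finite field, the Weil bound confines the answer to an interval. It does not say
how much of that interval the family really uses. We study this question for the
cosets of the binary $3$-error-correcting BCH codes.

Let $q=2^m$. For $A,B\in\F_q$ let $N(A,B)$ be the number of subsets
$\{x_1,x_2,x_3,x_4\}$ of $\F_q$ with four elements such that
\begin{equation}\label{sys}
\sum x_i=1,\qquad \sum x_i^3=A,\qquad \sum x_i^5=B .
\end{equation}
This counts the words of weight $4$ in the coset with syndrome $(0,1,A,B)$ of the
extended $3$-error-correcting BCH code of length $q$. We always assume that
\[
\lambda=B+A^2+A+1\neq 0,
\]
which means that the coset has no word of weight $2$. For odd $m$, Charpin and
Zinoviev [C-Z] reduced the whole coset weight distribution problem to the
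determination of these numbers.

Van der Geer and van der Vlugt [G-V] showed that (\ref{sys}) defines a curve of
genus $13$, split its Jacobian, and proved for odd $m$ that
\begin{equation}\label{old}
q-11-2\sqrt{2q}-8[2\sqrt q]\ \le\ 24N(A,B)\ \le\ q+1+2\sqrt{2q}+8[2\sqrt q].
\end{equation}
This is an interval for $N(A,B)$ of length about $1.57\sqrt q$. They also gave a
heuristic argument placing almost all values in an interval of length about
$0.9\sqrt q$. Later Charpin, Helleseth and Zinoviev expressed $N(A,B)$ by
exponential sums, for odd $m$ in [Z-H-C] and for even $m$ in [C-H-Z]. To our
knowledge (\ref{old}) has not been improved by more than a bounded amount, and the
true coefficient of $\sqrt q$ has not been determined.

In this paper we determine that coefficient and we improve (\ref{old}) by a power
of $q$. For odd $m$ write the largest and the smallest value of $N(A,B)$ as
\[
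\frac{q\pm\big((16+2\sqrt2)\sqrt q-\Delta_\pm\big)}{24}.
\]
The bounds (\ref{old}) say that $\Delta_\pm$ is bounded below. We prove that for
every $\eps>0$ and all large odd $m$
\[
q^{1/6-\eps}\ \le\ \Delta_\pm\ \le\ c\,q^{11/26},
\]
with an absolute constant $c$. The improvement comes from an explicit inequality
that holds for every odd $m$. For even $m$ we also find the optimal coefficients,
which are $22$ and $26$, and show that the corresponding $\Delta_\pm$ tend to
infinity. Finally we obtain the limit distribution of $N(A,B)$ for odd $m$. It shows
that a positive proportion of the values lies outside the heuristic interval of [G-V].
We do not determine the exact order of $\Delta_\pm$; see the end of \S5.

The saving comes from a factor of the Jacobian of dimension $2$ and $2$-rank $1$.
Cramer and Xing [C-X] used Newton polygons to improve the Weil bound for curves of
$p$-rank $0$, such as $y^p-y=f(x)$ with $f$ a polynomial, where all eigenvalues of
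Frobenius have positive valuation. Our factor has a unit eigenvalue and an odd
trace, so that argument does not apply. We show instead that a trace near the Weil bound yields a
very good approximation in $\Q(\sqrt2)$, and we apply Roth's theorem. Diophantine
approximation was applied to the Frobenius traces of one fixed variety by Bombieri and
Katz [B-K]. The results in the opposite direction use the equidistribution method of
Deligne [D] and Katz [K1].

\sect{The family of curves and its exponential sums}
Let $\chi(x)=(-1)^{\Tr(x)}$, where $\Tr$ is the trace from $\F_q$ to $\F_2$, and put
$e=\chi(A+1)$. Each pair $(e,\lambda)\in\{\pm1\}\times\F_q^*$ comes from exactly $q/2$
pairs $(A,B)$. Put
\[
f_1=\lambda(x^3+x)+A+1,\quad f_2=\lambda(x^{-3}+x^{-1})+A+1,\quad
f_3=\lambda(x+x^{-1})+A+1 .
\]
By [G-V, \S2 and \S3] the curve defined by (\ref{sys}) is birational to the fibre
product over the $x$-line of the curves $y^2+y=f_i$, and $24N(A,B)$ is the number of
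rational points of this fibre product not lying over $0,1,\infty$. That is,
\begin{equation}\label{prod}
24N(A,B)=\sum_{x\in\F_q,\ x\ne0,1}\ \prod_{i=1}^3\big(1+\chi(f_i(x))\big).
\end{equation}
We need the following functions of $\lambda$:
\begin{align*}
K&=\sum_{x\ne0}\chi(\lambda x+1/x), & G&=\sum_{x\neq0}\chi(\lambda x^3+1/x),\\
Q&=\sum_x\chi(\lambda(x^3+x)), & S&=\sum_x\chi(\lambda x^3).
\end{align*}
They do not change when $\lambda$ is replaced by $\lambda^2$. The integers $K$ and $G$
are odd, being sums of $q-1$ signs. Writing $t(X)=q+1-\#X(\F_q)$, we have
$K=-t(E_\lambda)$ and $G=-t(X_\lambda)$ for the smooth complete curves
\[
E_\lambda:\ y^2+y=\lambda x+1/x,\qquad X_\lambda:\ y^2+y=\lambda x^3+1/x .
\]
These have genus $1$ and $2$. Both have two branch points, hence $2$-rank $1$.

The next formulas are those of [Z-H-C] and [C-H-Z]. We derive them from (\ref{prod}) to
fix the normalization.

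\begin{proposition}\label{formula}
We have
\[
24N(A,B)=q-5-6e+3G+2eK+R,\qquad
R=\begin{cases}2eQ& \text{for $m$ odd},\\ S+4eQ&\text{for $m$ even}.\end{cases}
\]
\end{proposition}

\begin{proof}
Extend the sum (\ref{prod}) to $\F_q^*$, which adds $4+4e$, and expand the product.
The constant term gives $q-1$. Each of $f_1,f_2$ gives $e(Q-1)$, and $f_3$ gives $eK$.
Each of $f_1+f_3$ and $f_2+f_3$ gives $G(\lambda^4)=G$. Next, $f_1+f_2=\lambda z^3$ with
$z=x+1/x$. The value $z=0$ is taken once and a value $z\ne0$ is taken $1+\chi(1/z)$
times, so this term gives $S+G$. The last term is $e\sum\chi(\lambda(x^3+x^{-3}))$.

For odd $m$ cubing is bijective, so the last term is $eK$, and $S=0$. For even $m$ the
map $x\mapsto w=x^3+x^{-3}$ is Galois over $\F_q$ with group $S_3$, with intermediate
coordinates $y=x^3$ and $z=x+1/x$. For all $w\in\F_q$ we have
\[
\#\{x: x^3+x^{-3}=w\}+2=\#\{y:y+y^{-1}=w\}+2\,\#\{z:z^3+z=w\}.
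\]
Indeed, the three cardinalities are $(3,1,2)$ for $w=0$. Otherwise they are $(6,2,3)$,
$(0,0,1)$ or $(0,2,0)$ according as Frobenius has order $1$, $2$ or $3$. So the last
term is $e(K+2Q)$.
\end{proof}

To control $R$ we use three smooth, absolutely irreducible affine curves over $\F_2$.
Each is given with a function $\varphi$ of degree $24$, and the zeros of $\varphi$ are
removed from the curve:
\begin{align*}
Y_j&:\ v^2+v=u^3+u+j, &\varphi&=(u^4+u+1)^3 \qquad (j=0,1),\\
Y_2&:\ v^2+v=u^3, &\varphi&=(u^4+u)^3 .
\end{align*}
We put
\[
\kappa_\pm=\begin{cases}16+2\sqrt2&\text{for $m$ odd},\\
24\mp2(-1)^{m/2}&\text{for $m$ even}.\end{cases}
\]

\begin{lemma}\label{cubic}
{\rm i)} For odd $m$ we have $Q(1)^2=2q$ and $Q(\lambda)\in\{0,\pm Q(1)\}$. For $j=0,1$
the function $\varphi$ maps $Y_j(\F_q)$ four-to-one onto
$\{\lambda\in\F_q^*: Q(\lambda)=(-1)^jQ(1)\}$.

{\rm ii)} For every $m$ and either sign we have $\pm R\le(\kappa_\pm-16)\sqrt q$. Let
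$Y=Y_0$ for $m$ odd and $Y=Y_2$ for $m$ even. There is a value of $e$, depending only on
$m$ and the sign, for which equality holds for all $\lambda\in\varphi(Y(\F_q))$.
\end{lemma}

\begin{proof}
Let $W(b)=\sum_x\chi(x^3+bx)$. For $b\ne0$ we have $Q(b^3)=W(b^2)=W(b)$. The
substitution $x\mapsto x+u^2$ gives
\begin{equation}\label{shift}
W(b+u^4+u)=\chi(u^3+bu^2)\,W(b).
\end{equation}
Let $m$ be odd. Then $u\mapsto u^4+u$ is two-to-one onto the elements of trace $0$, and
$W(0)=0$. So $W$ vanishes on the elements of trace $0$, and on the others it is given by
$W(u^4+u+1)=\chi(u^3+u)W(1)$. From $\sum_bW(b)^2=q^2$ we get $W(1)^2=2q$. This proves
i), and also ii) for odd $m$.

Let $m$ be even and $s=(-1)^{m/2}$. By [Ca] we have $S=-2s\sqrt q$ and
$|Q|\le2\sqrt q$ if $\lambda$ is a cube, and $S=s\sqrt q$ and $|Q|=\sqrt q$ otherwise.
Hence $\pm R\le(8\mp2s)\sqrt q$. For $\lambda\in\varphi(Y_2(\F_q))$, formula (\ref{shift})
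with $b=0$ gives $Q=S=-2s\sqrt q$. So $e=\mp s$ gives equality.
\end{proof}

\sect{Curves of genus 2 and 2-rank 1}
In this section $m$ is odd and $r=\sqrt{2q}$, a power of $2$. Note that
$2\sqrt q=\sqrt2\,r$. The first lemma restates the known conditions on the Weil polynomial of an
abelian surface of $2$-rank $1$, cf.\ [M-N].

\begin{lemma}\label{newton}
Let $X$ be a curve of genus $2$ and $2$-rank $1$ over $\F_q$. Then $t=|t(X)|$ is odd and
there is an integer $k$ with
\begin{equation}\label{adm}
\sqrt2\,t\ \le\ k\ \le\ 2r+\frac{t^2}{4r}\ =\ \sqrt2\,t+\frac{(4\sqrt q-t)^2}{4r}.
\end{equation}
\end{lemma}

\begin{proof}
After a quadratic twist we may assume $t(X)=t$. The Weil polynomial is
\begin{equation}\label{weil}
(Z^2-\beta_1Z+q)(Z^2-\beta_2Z+q)=Z^4-tZ^3+(b+2q)Z^2-qtZ+q^2,
\end{equation}
with real $\beta_i\in[-2\sqrt q,2\sqrt q]$ of sum $t$ and product $b\in\Z$. The Newton
slopes of an abelian surface of $2$-rank $1$ are $0,\frac12,\frac12,1$, so the roots have
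$2$-adic valuations $0,m/2,m/2,m$. Hence $t$ is odd and $b$ has valuation at least $m/2$.
As $m$ is odd, $r$ divides $b$. Put $k=2r+b/r$. Then
\begin{equation}\label{norm}
r(k-\sqrt2\,t)=(2\sqrt q-\beta_1)(2\sqrt q-\beta_2)\ge0,
\end{equation}
and the upper bound for $k$ is the inequality $4b\le t^2$.
\end{proof}

Let $T(q)$ be the largest odd integer $t$ with $0<t<4\sqrt q$ for which (\ref{adm}) has a
solution, that is, for which
\[
\sqrt2\,t\le 2r+[\,t^2/(4r)\,].
\]
Put $D(q)=4\sqrt q-T(q)$. For a solution of (\ref{adm}) the number
\[
(4\sqrt q-t)^2-4r(k-\sqrt2\,t)=t^2-4r(k-2r)
\]
is an odd non-negative integer. So $D(q)\ge1$, and therefore $T(q)\le2[2\sqrt q]-1$.
Much more is true.

\begin{theorem}\label{defect}
{\rm i)} For every $\eps>0$ we have $D(q)\ge q^{1/6-\eps}$ for all large odd $m$.

{\rm ii)} There are effectively computable $\delta>0$ and $m_0$ with $D(q)\ge q^\delta$
for odd $m\ge m_0$.
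\end{theorem}

We use two results from Diophantine approximation. For a number field $L$ let
$\|\cdot\|_v$ be the normalized absolute values, so that the product formula holds, and
let $H_L(\gamma)=\prod_v\max(1,\|\gamma\|_v)$.

\medskip\noindent
{\bf Roth's theorem} [B-G, Thm.\ 6.2.3]. {\sl Let $\Sigma$ be a finite set of places of $L$,
let $\alpha_v\in L$ for $v\in\Sigma$, and let $\eps>0$. All but finitely many
$\gamma\in L$ satisfy
$\prod_{v\in\Sigma}\min(1,\|\gamma-\alpha_v\|_v)\ge H_L(\gamma)^{-2-\eps}$.}

\medskip\noindent
{\bf Baker's theorem} [B]. {\sl Given positive algebraic numbers $\alpha_1,\alpha_2$,
there is an effectively computable $C$ with the following property. Let $\eta>0$ be
algebraic of degree at most $2$, with the coefficients of its minimal polynomial over $\Z$
bounded by $h\ge2$. If
$0<|b_1\log\alpha_1+b_2\log\alpha_2-\log\eta|<\exp(-j/4)$ for integers $b_i$ with
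$|b_i|\le j$, then $j<C\log h$.}

\begin{proof}[Proof of Theorem {\rm(\ref{defect})}]
Let $t=T(q)$ and $D=D(q)$, and take $k$ as in (\ref{adm}). In $L=\Q(\sqrt2)$ consider
$\xi=k+\sqrt2\,t$ and its conjugate $\xi'=k-\sqrt2\,t$. Since $t=2\sqrt2\,r-D$ we have
$8r-\xi=2\sqrt2\,D-\xi'$. Together with (\ref{adm}) and $D<4r$ this gives
\begin{equation}\label{xi}
0<\xi'\le D^2/(4r),\qquad 0<8r-\xi<3D .
\end{equation}

i) Put $\gamma=8r/(\xi+8r)$. At the two real places (\ref{xi}) gives
\[
|\gamma-\tfrac12|\le\frac{3D}{16r},\qquad |\gamma'-1|\le\frac{D^2}{32r^2}.
\]
As $t$ is odd, $\xi+8r$ is not divisible by $2$ in $\Z[\sqrt2]$. So at the place
$\mathfrak p=(\sqrt2)$ we have
\[
\|\gamma\|_{\mathfrak p}\le 2\,(8r)^{-2}=\frac1{32r^2}.
\]
The numerator and denominator of $\gamma$ are algebraic integers whose conjugates lie
between $0$ and $16r$, so $H_L(\gamma)\le256r^2$. Also
$H_L(\gamma)=H_L(1/\gamma)\ge32r^2$, so a given $\gamma$ occurs for only finitely many
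$m$. We apply Roth's theorem at these three places, with $\alpha_v=\frac12,1,0$. For
large $m$ it gives
\[
D^3r^{-5}\ge(256r^2)^{-2-\eps}.
\]
Thus $D\gg_\eps q^{1/6-\eps/3}$, which proves i).

ii) We may assume $D\le\sqrt r$ and $m\ge15$. Write $8r=2^j$ and
$\xi=(1+\sqrt2)^n\eta$ with $n\in\Z$ and $1\le\eta<1+\sqrt2$. Since $5r<\xi<8r$ we have
$0\le n\le j$. Moreover $\eta\in\Z[\sqrt2]$ and
$|\eta'|\le|\eta\eta'|=\xi\xi'\le2D^2$, so we may take $h=5D^2$. By (\ref{xi}),
\[
0<j\log2-n\log(1+\sqrt2)-\log\eta=\log\frac{8r}{\xi}<\frac{3D}{5r}<r^{-1/2}<\exp(-j/4).
\]
Baker's theorem gives $j<C\log(5D^2)$. As $j=(m+7)/2$, this proves ii).
\end{proof}

The next result is not needed for our bounds. It shows that no better estimate for $G$
follows from the genus and the $2$-rank alone.

\begin{proposition}\label{optimal}
For large odd $m$ we have $D(q)\le51\,q^{1/6}$, and there is a curve $X$ of genus $2$ and
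$2$-rank $1$ over $\F_q$ with $t(X)=T(q)$.
\end{proposition}

\begin{proof}
The continued fraction $2\sqrt2=[2;1,4,1,4,\ldots]$ has a convergent $a/n$ with
$3r^{1/3}\le n\le15r^{1/3}$. The interval $[4\sqrt q-3n,4\sqrt q-n]$ contains $n$
consecutive odd integers $t_0+2i$ with $0\le i<n$. The number $\sqrt2\,(t_0+2i)$ differs
by less than $1/n$ from $\sqrt2\,t_0+ia/n$, and one of the latter numbers lies in
$[-2/n,-1/n]$ modulo $1$. For the corresponding $t$ there is an integer $k$ with
$0<k-\sqrt2\,t<3/n\le n^2/(4r)$. So (\ref{adm}) holds and $D(q)\le3n\le51\,q^{1/6}$.

Now take $t=T(q)$ and $k$ as in (\ref{adm}), and put $b=r(k-2r)$. The roots $\beta_i$ of
$Z^2-tZ+b$ are real. The numbers $2\sqrt q-\beta_i$ have sum $D(q)$ and, by the identity in
(\ref{norm}), positive product. Hence $r<\beta_i<\sqrt2\,r$ for large $m$. If the
$\beta_i$ were integers, one would be odd and the other a multiple of $r$, which is
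impossible. So the polynomial (\ref{weil}) is irreducible, with roots of absolute value
$\sqrt q$. Their valuations are $0,m/2,m/2,m$, and the middle two are conjugate over
$\Q_2$ because $m/2\notin\Z$. By Honda--Tate theory (\ref{weil}) belongs to a simple
abelian surface of $2$-rank $1$. Every such isogeny class contains a Jacobian, by [M-N];
see also [H-N-R, Thm.\ 1.2].
\end{proof}

\sect{The monodromy of the family}
In this section $m$ is arbitrary. Fix an odd prime $\ell$ and an isomorphism
$\overline{\Q}_\ell\cong\mathbf C$. The curves $E_\lambda$ and $X_\lambda$ form smooth
proper families over $\Gm/\F_2$. Their first cohomology groups, twisted to weight $0$
by means of $\sqrt2$, are symplectic lisse sheaves $\mathcal K$ and $\mathcal G$ of ranks $2$
and $4$. They define a homomorphism $\pi_1(\Gm/\F_2)\to SL_2\times Sp_4$. Frobenius at
$\lambda\in\F_q^*$ determines a conjugacy class
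$\theta_\lambda=(\theta'_\lambda,\theta''_\lambda)$ in the compact group
$U=SU(2)\times USp(4)$, with
\begin{equation}\label{traces}
K=-\sqrt q\,\tr\theta'_\lambda,\qquad G=-\sqrt q\,\tr\theta''_\lambda .
\end{equation}
The monodromy of the Kloosterman sheaf $\mathcal K$ is known [K1]. We treat both sheaves
at once by fourth moments, following the idea of Larsen's alternative [K2].

\begin{lemma}\label{moments}
We have $\sum_{\lambda\ne0}K^4=2q^3+O(q^{5/2})$ and
$\sum_{\lambda\ne0}G^4=3q^3+O(q^{5/2})$.
\end{lemma}

\begin{proof}
For $n=1,3$ put $F_n(a,b)=\sum_{x\ne0}\chi(ax^n+b/x)$. This equals $F_n(ab^n,1)$ for
$b\ne0$, and it is $O(\sqrt q)$ if exactly one of $a,b$ vanishes. Summing the fourth
powers over all $a,b$ gives
\[
q^2M_n=(q-1)^4+(q-1)\sum_{\lambda\ne0}F_n(\lambda,1)^4+O(q^3),
\]
where $M_n$ counts the points of $(\F_q^*)^4$ with $\sum x_i^n=\sum x_i^{-1}=0$. Let
$\sigma_j$ be the elementary symmetric functions of the $x_i$. For $n=1$ the equations
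are $\sigma_1=\sigma_3=0$. They say that $\prod(Z+x_i)$ is a square, so the $x_i$ are equal in
pairs and $M_1=3q^2+O(q)$.

For $n=3$ the equations are $\sigma_3=\sigma_1(\sigma_1^2+\sigma_2)=0$. Scaling the
solutions with $\sigma_1\ne0$, we see that $(M_3-M_1)/(q-1)$ counts the ordered
quadruples of roots in $\F_q$ of the polynomials $Z^4+Z^3+Z^2+w$ with $w\in\F_q^*$.
These polynomials are separable. Over $\overline{\F}_2(w)$ both the quartic and its cubic
resolvent $Z^3+Z^2+w$ are irreducible, so the order of the Galois group is divisible by
$12$. The fibre $Z^2(Z^2+Z+1)$ over $w=0$ shows that the group contains a transposition.
So the group is $S_4$, and the quadruples are the rational points of an absolutely
irreducible curve. Hence $M_3=4q^2+O(q^{3/2})$.
\end{proof}

\begin{proposition}\label{mono}
The geometric monodromy group of $\mathcal K\oplus\mathcal G$ is $SL_2\times Sp_4$.
\end{proposition}

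\begin{proof}
Let $V$ be a stalk of $\mathcal G$ and $\Gamma\subset Sp_4$ its geometric monodromy
group. By [D] the group $\Gamma$ is reductive, and the trace formula gives
\[
q^{-3}\sum_{\lambda\neq0} G^4=\omega_1^m+\dots+\omega_d^m+O(q^{-1/2}),
\]
where $|\omega_i|=1$ and $d=\dim{\rm End}_\Gamma(V\otimes V)$. The upper limit of
$|\sum\omega_i^m|$ as $m\to\infty$ is $d$, so $d=3$ by Lemma (\ref{moments}). Under
$Sp_4$ the module $V\otimes V$ already has three summands, so they stay irreducible
under $\Gamma$. One of them is ${\rm Sym}^2V={\rm Lie}(Sp_4)$, which contains
${\rm Lie}(\Gamma)$ as a submodule. Hence $V$ is irreducible under $\Gamma$, and $\Gamma$
is either $Sp_4$ or finite.

If $\Gamma$ were finite, its normalizer in $Sp_4$ would be finite by Schur's lemma. The
normalizer contains the Frobenius elements, so $G/\sqrt q$ would be an algebraic integer.
This is false because $G$ is odd. So $\Gamma=Sp_4$. The same argument with $d=2$ gives
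$SL_2$ for $\mathcal K$. Finally, a Lie subalgebra of a sum of two non-isomorphic simple
Lie algebras that maps onto both summands is the whole sum.
\end{proof}

In the rest of this section $Y$ is one of the curves $Y_0,Y_1,Y_2$ with its map
$\varphi:Y\to\Gm$, or $Y=\Gm$ with $\varphi$ the identity.

\begin{corollary}\label{weyl}
There is an absolute constant $c_0$ such that for every $q$ and every non-trivial irreducible
character $\psi$ of $U$
\[
\Big|\sum_{y\in Y(\F_q)}\psi(\theta_{\varphi(y)})\Big|\le c_0\,\psi(1)\sqrt q .
\]
\end{corollary}

\begin{proof}
This is the argument of [K1, 3.6]. The image of the geometric fundamental group of $Y$
in that of $\Gm$ has finite index. Since $SL_2\times Sp_4$ is connected, it is still the
geometric monodromy group over $Y$. So the sheaf on $Y$ attached to $\psi$ is
geometrically irreducible, non-constant and pure of weight $0$, and only its $H^1_c$ can
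be non-zero. Its breaks at the points at infinity are bounded by the largest break of
$\varphi^*(\mathcal K\oplus\mathcal G)$. The Grothendieck--Ogg--Shafarevich formula
therefore gives $\dim H^1_c\le c_0\psi(1)$. By [D] the eigenvalues of Frobenius on $H^1_c$
have absolute value at most $\sqrt q$.
\end{proof}

For $g=(g',g'')\in U$ put $\tau(g)=2\tr g'+3\tr g''$ and define $|g|\ge0$ by
\[
|g|^2=16-\tau(g)=\|g'-1\|^2+\tfrac32\|g''-1\|^2,
\]
where $\|\cdot\|$ is the Hilbert--Schmidt norm. Then $|g|$ is invariant under conjugation
and inversion, and $|g_1g_2|\le|g_1|+|g_2|$. Let $\mu(\rho)$ be the normalized Haar
measure of $U_\rho=\{g:|g|\le\rho\}$. As $\dim U=13$, we have $\mu(\rho)\asymp\rho^{13}$
for $0<\rho\le2$. Here and below $\asymp$ means that the ratio lies between two positive
absolute constants.

\begin{proposition}\label{balls}
There is an absolute constant $c_1$ such that for every $z=(\pm1,\pm1)$ in the centre of
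$U$ and for $c_1q^{-1/26}\le\rho\le1$
\[
\#\{y\in Y(\F_q): |z\theta_{\varphi(y)}|\le\rho\}\asymp q\rho^{13}.
\]
\end{proposition}

\begin{proof}
We use the standard device of a convolution square. Expand the characteristic function
$1_\rho$ of $U_\rho$ as $\sum a_\psi\psi$ in $L^2(U)$. The $a_\psi$ are real, with
$a_1=\mu(\rho)$ and $\sum a_\psi^2=\mu(\rho)$. Hence
\[
h_\rho=1_\rho*1_\rho=\sum_\psi a_\psi^2\,\psi/\psi(1),
\]
and the series converges uniformly. Since $z$ acts by a sign in each irreducible
representation and $\#Y(\F_q)=q+O(\sqrt q)$, Corollary (\ref{weyl}) gives
\[
\sum_{y\in Y(\F_q)}h_\rho(z\theta_{\varphi(y)})=\mu(\rho)\big(\mu(\rho)q+O(\sqrt q)\big)
\]
uniformly in $\rho$. By the triangle inequality
\[
h_{\rho/2}/\mu(\rho/2)\ \le\ 1_\rho\ \le\ h_{2\rho}/\mu(\rho).
\]
So the number of points in question is at least $\mu(\rho/2)q-O(\sqrt q)$ and at most
$O(q\rho^{13}+\sqrt q)$. Since $q\rho^{13}\ge c_1^{13}\sqrt q$, the result follows for
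large $c_1$.
\end{proof}

\sect{Bounds for $N(A,B)$}
We begin with an explicit inequality. It sharpens (\ref{old}) for every odd $m$, because
$T(q)<2[2\sqrt q]$.

\begin{theorem}\label{explicit}
For odd $m$ and $\lambda\neq0$ we have
\[
q-11-2\sqrt{2q}-2[2\sqrt q]-3T(q)\le24N(A,B)\le q+1+2\sqrt{2q}+2[2\sqrt q]+3T(q).
\]
\end{theorem}

\begin{proof}
In Proposition (\ref{formula}) we have $|K|\le[2\sqrt q]$ by Hasse's bound,
$|R|\le2\sqrt{2q}$ by Lemma (\ref{cubic}), and $|G|\le T(q)$ by Lemma (\ref{newton})
applied to $X_\lambda$.
\end{proof}

The number $N(A,B)$ is even [G-V]. Table 1 gives the resulting intervals for small $q$.

\medskip\noindent{\bf Table 1.}
\begin{center}
\begin{tabular}{|r|c|c|c|c|c|}
\hline
$q$&32&128&512&2048&8192\\ \hline
$2[2\sqrt q]$&22&44&90&180&362\\
$T(q)$&19&41&81&171&347\\ \hline
interval (\ref{old})&$[0,4]$&$[0,14]$&$[4,38]$&$[50,120]$&$[270,412]$\\
Theorem (\ref{explicit})&$[0,4]$&$[0,12]$&$[6,36]$&$[52,118]$&$[272,410]$\\ \hline
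\end{tabular}
\end{center}

Let $N_+$ and $N_-$ be the largest and the smallest value of $N(A,B)$ with
$\lambda\ne0$, and define $\Delta_\pm(q)$ by
\[
24N_\pm=q\pm\big(\kappa_\pm\sqrt q-\Delta_\pm(q)\big).
\]
Recall that $\kappa_\pm=16+2\sqrt2$ for odd $m$ and $\kappa_\pm=24\mp2(-1)^{m/2}$ for
even $m$. Our main result is the following.

\begin{theorem}\label{main}
For both signs the following statements hold.

{\rm i)} There is an absolute constant $c$ with $\Delta_\pm(q)\le c\,q^{11/26}$ for all
$m$.

{\rm ii)} For every $\eps>0$ we have $\Delta_\pm(q)\ge q^{1/6-\eps}$ for all large odd $m$.
Moreover there are effectively computable $\delta_1>0$ and $m_1$ with
$\Delta_\pm(q)\ge q^{\delta_1}$ for odd $m\ge m_1$.

{\rm iii)} We have $\Delta_\pm(q)\to\infty$ also as $m\to\infty$ through even values.
\end{theorem}

\begin{proof}
Fix the sign and put $z=(\mp e,\mp1)\in U$. By (\ref{traces}) we have
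$\pm(3G+2eK)=\sqrt q\,\tau(z\theta_\lambda)$. So Proposition (\ref{formula}) becomes
\begin{equation}\label{key}
\kappa_\pm\sqrt q\mp\big(24N(A,B)-q\big)=
\sqrt q\,|z\theta_\lambda|^2+\big((\kappa_\pm-16)\sqrt q\mp R\big)\pm(5+6e).
\end{equation}
The minimum of the left side is $\Delta_\pm(q)$. On the right the middle term is
non-negative by Lemma (\ref{cubic}), and the last term has absolute value at most $11$.

i) We may assume that $q$ is large. Take $Y$ and $e$ as in Lemma (\ref{cubic}) ii). By
Proposition (\ref{balls}) some $\lambda\in\varphi(Y(\F_q))$ has
$|z\theta_\lambda|\le c_1q^{-1/26}$. For this $\lambda$ the middle term vanishes, so
$\Delta_\pm(q)\le c_1^2q^{11/26}+11$.

ii) The definition of $|g|$ gives $\sqrt q\,|z\theta_\lambda|^2\ge3(4\sqrt q-|G|)$. Hence
\begin{equation}\label{lower}
\Delta_\pm(q)\ge3\min_{\lambda\neq0}\big(4\sqrt q-|G(\lambda)|\big)-11 .
\end{equation}
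For odd $m$ this is at least $3D(q)-11$, and we apply Theorem (\ref{defect}).

iii) For even $m$ the number $4\sqrt q-|G(\lambda)|$ is a positive odd integer. If iii)
fails, then by (\ref{lower}) there are a sign $s$ and an odd integer $d$ such that
\begin{equation}\label{fixed}
s\,t(X_\lambda)=4\sqrt q-d
\end{equation}
has a solution $\lambda\in\F_q^*$ for infinitely many even $m$. Let $\pi$ be the Frobenius
of ${\rm Jac}(X_\lambda)$ over $\F_q$ and $\dagger$ the Rosati involution. The
symmetric endomorphism $f=2\sqrt q-s(\pi+\pi^\dagger)$ has four non-negative eigenvalues
with sum $2d$. So $\tr(ff^\dagger)\le4d^2$, and $f\notin\Z$ because $d$ is odd.

For a polarized abelian scheme, the endomorphisms of the fibres with $\tr(ff^\dagger)$
below a given bound are parametrized by a finite unramified scheme over the base. The
integers form open and closed sections of it. So the $\lambda$ admitting such an
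$f\notin\Z$ form a closed subset of $\Gm$. It does not contain the generic point: an
endomorphism of the geometric generic fibre commutes with an open subgroup of the Galois group, hence with
$Sp_4$ by Proposition (\ref{mono}), and so lies in $\Z$. Thus only finitely many
$\lambda\in\overline{\F}_2$ occur, and one of them occurs for infinitely many $m$.

For this $\lambda$ let $\alpha_1,\dots,\alpha_4$ be the eigenvalues of Frobenius over
$\F_2(\lambda)=\F_{q_0}$. By (\ref{fixed}) the linear recurrence
$s\sum\alpha_i^n-4(\sqrt{q_0})^n+d$ has infinitely many zeros. By the
Skolem--Mahler--Lech theorem it vanishes on an arithmetic progression. This contradicts
the linear independence of distinct geometric sequences, since $d\ne0$ and all roots
other than $1$ have absolute value $\sqrt{q_0}>1$.
\end{proof}

\sect{The distribution of $N(A,B)$}
In this section proportions are taken among the $q(q-1)$ pairs $(A,B)$ with
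$\lambda\neq0$.

\begin{theorem}\label{law}
As $m\to\infty$ through odd values, the distribution of $(24N(A,B)-q)/\sqrt q$ converges
to that of
\[
2\tr g'+3\tr g''+2\sqrt2\,\nu .
\]
Here $g'$, $g''$ and $\nu$ are independent, $g'$ and $g''$ are Haar distributed in $SU(2)$
and $USp(4)$, and $\nu$ takes the values $-1,0,1$ with probabilities
$\frac14,\frac12,\frac14$.
\end{theorem}

\begin{proof}
By Lemma (\ref{cubic}) i) each of the two sets $\{\lambda:Q=\pm\sqrt{2q}\}$ has
$q/4+O(\sqrt q)$ elements. By Corollary (\ref{weyl}) for $Y_0$, $Y_1$ and $\Gm$, together with the
Peter--Weyl theorem, the classes $\theta_\lambda$ become equidistributed as $\lambda$ runs
through either of these sets or through $\F_q^*$. The same then holds for the remaining
set $\{\lambda:Q=0\}$. Haar measure is invariant under the centre of $U$, so for each
value of $e$ the result follows from Proposition (\ref{formula}) and (\ref{traces}).
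\end{proof}

\begin{corollary}
Let $0\le\kappa<16+2\sqrt2$. For either sign, the proportion of pairs $(A,B)$ with
$\pm(24N(A,B)-q)>\kappa\sqrt q$ tends to a positive limit as $m\to\infty$ through odd
values.
\end{corollary}

\begin{proof}
The function $\tau$ is real analytic on the connected group $U$ and has image $[-16,16]$.
So the limit law has no atoms, and its support is $[-16-2\sqrt2,\,16+2\sqrt2]$.
\end{proof}

The heuristic interval of [G-V, (3.4)] corresponds to $\kappa=8+2\sqrt2$. The proportion
of values outside it is below one percent for $q=2^{13}$, as computed in [G-V], but by the
corollary it does not tend to zero. We can also count the values close to the two ends.

\begin{theorem}\label{tail}
There is an absolute constant $c_2$ such that for all $m$, either sign and
$c_2q^{11/26}\le\Delta\le\sqrt q/2$, the proportion of pairs $(A,B)$ with
$\pm(24N(A,B)-q)\ge\kappa_\pm\sqrt q-\Delta$ is $\asymp(\Delta/\sqrt q)^{13/2}$.
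\end{theorem}

\begin{proof}
By (\ref{key}) the condition implies $|z\theta_\lambda|^2\le(\Delta+11)/\sqrt q$. So
Proposition (\ref{balls}) for $\Gm$ and both values of $e$ gives the upper bound. Now take
$Y$ and $e$ as in Lemma (\ref{cubic}) ii). For $\lambda\in\varphi(Y(\F_q))$ the condition
follows from $|z\theta_\lambda|^2\le(\Delta-11)/\sqrt q$. The fibres of $\varphi$ have at
most $24$ points, so Proposition (\ref{balls}) for $Y$ gives the lower bound.
\end{proof}

We end with what remains open. There are $2(q-1)$ pairs $(e,\lambda)$. If the law of
Theorem (\ref{tail}) persisted until it predicts a single pair, then for odd $m$ we would
have $\Delta_\pm(q)=q^{9/26+o(1)}$. This exponent lies between the exponents $1/6$ and
$11/26$ of Theorem (\ref{main}). We expect it to be the true one, but we have no proof. By
Proposition (\ref{optimal}), raising the exponent $1/6$ through a better bound for $G$ would
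need more information on $X_\lambda$ than its genus and $2$-rank.

\head{References}
\begin{list}{}{\setlength{\leftmargin}{1.7cm}\setlength{\labelwidth}{1.5cm}%
\setlength{\itemsep}{1pt}\renewcommand{\makelabel}[1]{[#1]\hfil}}
\item[B] A. Baker: A sharpening of the bounds for linear forms in logarithms II.
{\sl Acta Arith.} {\bf 24} (1973), 33--36.
\item[B-G] E. Bombieri, W. Gubler: {\sl Heights in Diophantine Geometry.} Cambridge
University Press, 2006.
\item[B-K] E. Bombieri, N.M. Katz: A note on lower bounds for Frobenius traces.
{\sl Enseign. Math.} {\bf 56} (2010), 203--227.
\item[Ca] L. Carlitz: Explicit evaluation of certain exponential sums.
{\sl Math. Scand.} {\bf 44} (1979), 5--16.
\item[C-H-Z] P. Charpin, T. Helleseth, V. Zinoviev: On cosets of weight 4 of
$BCH(2^m,8)$, $m$ even, and exponential sums. {\sl SIAM J. Discrete Math.} {\bf 23}
(2008), 59--78.
\item[C-X] R. Cramer, C. Xing: An improvement to the Hasse--Weil bound and applications
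to character sums, cryptography and coding. {\sl Adv. Math.} {\bf 309} (2017), 238--253.
\item[C-Z] P. Charpin, V. Zinoviev: On coset weight distributions of the
3-error-correcting BCH codes. {\sl SIAM J. Discrete Math.} {\bf 10} (1997), 128--145.
\item[D] P. Deligne: La conjecture de Weil II. {\sl Publ. Math. IH\'ES} {\bf 52} (1980),
137--252.
\item[G-V] G. van der Geer, M. van der Vlugt: The coset weight distributions of certain
BCH codes and a family of curves. {\sl Enseign. Math.} {\bf 48} (2002), 3--21. We follow
the numbering of arXiv:math/0106089.
\item[H-N-R] E.W. Howe, E. Nart, C. Ritzenthaler: Jacobians in isogeny classes of abelian
surfaces over finite fields. {\sl Ann. Inst. Fourier} {\bf 59} (2009), 239--289.
\item[K1] N.M. Katz: {\sl Gauss Sums, Kloosterman Sums, and Monodromy Groups.} Ann. of
Math. Studies 116, Princeton University Press, 1988.
\item[K2] N.M. Katz: Larsen's alternative, moments, and the monodromy of Lefschetz
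pencils. In: {\sl Contributions to Automorphic Forms, Geometry, and Number Theory,} Johns
Hopkins University Press, 2004, 521--560.
\item[M-N] D. Maisner, E. Nart: Abelian surfaces over finite fields as Jacobians (with an
appendix by E.W. Howe). {\sl Experiment. Math.} {\bf 11} (2002), 321--337.
\item[Z-H-C] V.A. Zinoviev, T. Helleseth, P. Charpin: On cosets of weight 4 of binary BCH
codes with minimum distance 8 and exponential sums. {\sl Problemy Peredachi Informatsii}
{\bf 41} (2005), no.\ 4, 36--56.
\end{list}

\end{document}
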